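\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand{\theinnerthm}{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}\newcommand{\bbF}{\mathbb F}
\newcommand{\bbL}{\mathbb L}\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}\newcommand{\bbT}{\mathbb T}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\uOmega}{\underline{\Omega}}
\DeclareMathOperator{\THH}{THH}\DeclareMathOperator{\TC}{TC}\DeclareMathOperator{\HH}{HH}
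\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Bass' Question]{Bass' Question in Degree One and in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bass asked whether $K_n(R)=K_n(R[t])$ forces $K_n(R)=K_n(R[s,t])$. We give counterexamples of finite type over every field whose absolute K\"ahler differentials are finite dimensional. In characteristic zero they exist for all $n\le 1$, and include a complete intersection surface for $K_1$. In positive characteristic they exist for all $n\le -10$, and come from a theorem realizing topological Hochschild homology groups of pairs as $NK$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic $K$-theory is homotopy invariant on regular rings, and the groups $NK_n(R)=K_n(R[t])/K_n(R)$ are basic invariants of singularities. In 1972 Bass asked whether invariance in one variable implies invariance in two \cite[Question (VI)$_n$]{Bas73}:
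\[
\text{does } NK_n(R)=0 \text{ imply } K_n(R)\cong K_n(R[s,t])\,?
\]
Corti\~nas, Haesemeyer, Walker and Weibel showed that it does when $R$ is essentially of finite type over a field of infinite transcendence degree over $\bbQ$ \cite{CHWW10}. They also showed that it does not for $n=0$ and the surface $z^2+y^3+x^{10}+x^7y=0$ over a field algebraic over $\bbQ$ \cite{CHWW11}.

Both results describe $NK_n$ through the cdh cohomology of differential forms, that is, through the Du Bois complex. Shen \cite{She25} connected this description with higher Du Bois singularities and used it to revisit Bass' question. Related questions on $K$-regularity are studied in \cite{BPS26, HH26, SS26}. To our knowledge, no counterexample of finite type was known for $K_1$, or over a field of positive transcendence degree, or in positive characteristic.

The purpose of this paper is to supply counterexamples in all three settings. We say that $R$ is a \emph{counterexample in degree $n$} if $NK_n(R)=0$ while $K_n(R)\to K_n(R[s,t])$ is not an isomorphism. We begin with characteristic zero.

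\begin{mythm}{\ref{thm-zero}}
Let $F$ be a field of finite transcendence degree over $\bbQ$ and let $n\le 1$. Then some reduced $F$-algebra of finite type is a counterexample in degree $n$.
\end{mythm}

For $F=\bbQ$ and $n=1$ our ring is
\[
\bbQ[a,b,c,d]/\bigl(ad-bc,\ ad(a-b-c+d)\bigr),
\]
a union of six planes. The theorem also shows that the hypothesis on the ground field in \cite{CHWW10} cannot be weakened, see Corollary \ref{cor-iff}. In nonpositive degrees we can improve the singularities.

\begin{mythm}{\ref{thm-isolated}}
Let $F$ be a field of finite transcendence degree over $\bbQ$ and let $n\le 0$. Then some normal graded domain of finite type over $F$, with an isolated singularity, is a counterexample in degree $n$.
\end{mythm}

Our main result concerns positive characteristic. It applies in particular to finite fields, so Bass' question fails for finitely generated commutative rings.

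\begin{mythm}{\ref{thm-p}}
Let $F$ be a field of characteristic $p>0$ with $[F:F^p]<\infty$ and let $n\le -10$. Then some reduced $F$-algebra of finite type is a counterexample in degree $n$.
\end{mythm}

In each case we produce a gap in the sequence of $NK$-groups, directly above a nonzero group. In characteristic zero it is enough to isolate one cohomology class on a cone. In characteristic $p$ differential forms are replaced by topological Hochschild homology, and the multiples of such a class by B\"okstedt's element $u\in\THH_2(\bbF_p)$ fill the gap. We therefore construct a class that is killed by $u$. It comes from an automorphism of the pair $(\bbP^1,\bbP^1(\bbF_q))$ that does not preserve the Teichm\"uller lifting modulo $p^2$. A realization theorem, Theorem \ref{thm-realization}, then transfers this class to the $K$-theory of an affine scheme.

For commutative algebras we do not treat $n\ge 2$ in characteristic zero or $n\ge -9$ in characteristic $p$, and the constant $-10$ has not been optimized. For associative algebras we obtain every degree in every characteristic, see Corollary \ref{cor-assoc}.

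\section{Preliminaries}

\begin{notation}\label{notation}
Rings are commutative except in Lemma \ref{lem-vorst} and Corollary \ref{cor-assoc}.
\begin{itemize}
\item For a reduced complex scheme $X$ of finite type, $\uOmega^i_X$ is the $i$-th graded piece of the Du Bois complex \cite{DB81}, normalized so that $\uOmega^i_X=\Omega^i_X$ for smooth $X$. Its cohomology is $H^*_{\rm cdh}(X,\Omega^i_{/\bbC})$ \cite{HJ14}.
\item For a presheaf of spectra $\cF$ on schemes, $\cF(X,X')$ is the fiber of $\cF(X)\to\cF(X')$, and $N\cF(X)=\cF(X\times\bbA^1,X\times 0)$.
\item A spectrum is \emph{$c$-connective} if its homotopy vanishes in degrees less than $c$. The circle group is $\bbT$.
\item Let $(K,K_0)$ be a finite simplicial pair with $K$ connected and $\pi_1(K)=G$. Let $\widetilde K$ be the universal cover and $\widetilde K_0$ the preimage of $K_0$. For a spectrum $M$ with $G$-action, put
\[
C^*(K,K_0;M)=\Map(\widetilde K/\widetilde K_0,M)^{hG}.
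\]
\end{itemize}
\end{notation}

We recall two results on $NK$-groups. The first explains why a gap suffices.

\begin{lemma}[{\cite{Vor79}, \cite[V.8.6]{Wei13}}]\label{lem-vorst}
Let $R$ be an associative ring and $n\in\bbZ$. If $K_n(R)\to K_n(R[s,t])$ is an isomorphism, then $NK_{n-1}(R)=0$. Hence $R$ is a counterexample in degree $n$ as soon as $NK_n(R)=0$ and $NK_{n-1}(R)\ne0$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 0.1 and \S6]{CHWW10}}]\label{thm-chww}
Let $R$ be a reduced $\bbQ$-algebra of finite type. For $n\le1$, the group $NK_n(R)$ is the tensor product of $t\bbQ[t]$ with
\[
\coker\bigl(\Omega^n_R\to H^0_{\rm cdh}(R,\Omega^n)\bigr)\oplus\bigoplus_{q\ge1}H^q_{\rm cdh}(R,\Omega^{n+q}),
\]
where differentials are over $\bbQ$ and $\Omega^i=0$ for $i<0$. For every field $F\supseteq\bbQ$ and every $n$,
\begin{equation}\label{eq-kunneth}
NK_n(R\otimes_\bbQ F)\cong\bigoplus_{j\ge0}NK_{n-j}(R)\otimes_\bbQ\Omega^j_{F/\bbQ}.
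\end{equation}
\end{theorem}

The cdh groups here can be computed from a hyperresolution defined over $\bbQ$. After tensoring with $\bbC$ they become the cohomology groups of the Du Bois complexes of $\Spec(R\otimes_\bbQ\bbC)$. We will make this base change without further comment.

Lastly we need an elementary fact from topology.

\begin{lemma}\label{lem-cells}
Let $G$ be a finite group and let $\bbZ G\xrightarrow{\partial_4}(\bbZ G)^2\xrightarrow{\partial_3}\bbZ G$ be a complex of left modules in degrees $4,3,2$. Up to chain homotopy equivalence it is $C_*(\widetilde K,\widetilde K_0)$ for a finite simplicial pair $(K,K_0)$ of dimension at most $4$ with $\pi_1(K)=G$.
\end{lemma}

\begin{proof}
Let $K_0$ be a finite $2$-complex with fundamental group $G$, and let $K_2=K_0\vee S^2$. Then $\pi_2(K_2)=\pi_2(K_0)\oplus\bbZ G$. Form $K_3$ by attaching two $3$-cells along the elements of the second summand given by $\partial_3$. By the Hurewicz theorem $\pi_3(K_3,K_2)=(\bbZ G)^2$. Since $\partial_3\partial_4=0$, the element $\partial_4(1)$ lifts to $\pi_3(K_3)$, and we attach a $4$-cell along a lift. Using simplicial approximations to the attaching maps makes the result simplicial.
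\end{proof}

\section{Du Bois Complexes of Cones}

\begin{theorem}\label{thm-zero}
Let $F$ be a field of finite transcendence degree over $\bbQ$ and let $n\le 1$. Then some reduced $F$-algebra of finite type is a counterexample in degree $n$.
\end{theorem}

Before the proof we compute the Du Bois complexes of a family of cones. The following description is standard, cf. \cite{CHWW13, PS24}.

\begin{lemma}\label{lem-cone}
Let $Y$ be a connected complex projective scheme that is smooth or is an snc divisor in a smooth variety. Let $L$ be ample and $X=\Spec\bigoplus_{j\ge0}H^0(Y,L^j)$. For $(i,q)\ne(0,0)$,
\[
H^q(X,\uOmega^i_X)=\bigoplus_{j\ge1}H^q(Y,\mathcal E^i_j),
\]
where the sheaves $\mathcal E^i_j$ fit in exact sequences
\[
0\to\uOmega^i_Y\otimes L^j\to\mathcal E^i_j\to\uOmega^{i-1}_Y\otimes L^j\to0.
\]
The last map is contraction with the Euler vector field.
\end{lemma}

\begin{proof}
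Let $E$ be the total space of $L^{-1}$. The complexes $\uOmega^i_Y$ and $\uOmega^i_E$ are sheaves, namely forms modulo torsion. Let $\mathcal E^i_j$ be the weight $j$ part of the pushforward of $\uOmega^i_E$ to $Y$. The exact sequence follows by trivializing $L$ locally. The map $E\to X$ contracts $Y$ to a point and is an isomorphism elsewhere. So we have an exact triangle
\[
R\Gamma(X,\uOmega^i_X)\to R\Gamma(E,\uOmega^i_E)\oplus\Omega^i_{\rm pt}\to R\Gamma(Y,\uOmega^i_Y)\xrightarrow{+1}.
\]
The third term is the weight zero part of $R\Gamma(E,\uOmega^i_E)$, and the formula follows.
\end{proof}

\begin{notation}\label{notation-segre}
Fix $m\ge2$. Let $P=(\bbP^1)^m$ with coordinates $[x_l:y_l]$, and let $L=\OO(1,\dots,1)$. Let $S=\bigoplus_jH^0(P,L^j)$ be the Segre ring over $\bbQ$. The element
\[
f=\prod_{l=1}^m x_ly_l(x_l-y_l)\in S_3
\]
defines an snc divisor $D\subset P$. Set $R_m=S/(f)$.
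\end{notation}

\begin{proposition}\label{prop-segre}
The ring $R_m$ is reduced. For $n\le1$ we have $NK_n(R_m)\ne0$ if and only if $n\in\{1-m,\,2-m\}$.
\end{proposition}

\begin{proof}
The Du Bois complex of the pair $(P,D)$ gives the exact sequence
\[
0\to\Omega^i_P(\log D)(-D)\otimes L^j\to\Omega^i_P\otimes L^j\to\uOmega^i_D\otimes L^j\to0.
\]
Let $j\ge1$. The middle term is a sum of line bundles of degree $j$ or $j-2$ on each factor, so it has no higher cohomology. The first term is a sum of line bundles of degree $j-2$ on $i$ factors and degree $j-3$ on the others. For $j\ge2$ it has no higher cohomology. For $j=1$ and $i\ge1$ it is acyclic, because a factor has degree $-1$. For $j=1$ and $i=0$ it is $\omega_P$.

As $m\ge2$, we conclude that
\begin{equation}\label{eq-onto}
H^0(P,\Omega^i_P\otimes L^j)\to H^0(D,\uOmega^i_D\otimes L^j)
\end{equation}
is surjective for all $j\ge1$. We also conclude that the only nonzero group $H^q(D,\uOmega^i_D\otimes L^j)$ with $q,j\ge1$ is $H^{m-1}(D,L)=\bbC$.

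Taking $i=0$ in \eqref{eq-onto} identifies $R_m$ with the section ring of $(D,L)$, which is reduced. Let $X=\Spec(R_m\otimes\bbC)$. The triangle in the proof of Lemma \ref{lem-cone} gives $H^0(X,\uOmega^0_X)=R_m\otimes\bbC$. By that lemma, for $q\ge1$,
\[
H^q(X,\uOmega^i_X)\ne0\iff q=m-1\text{ and }i\in\{0,1\}.
\]
In Theorem \ref{thm-chww} these groups contribute to $n=1-m$ and $n=2-m$.

It remains to show that $\Omega^1_X\to H^0(X,\uOmega^1_X)$ is surjective. Work in weight $j\ge1$. The Euler contraction of $dh$ is $jh$, so exact forms surject onto $H^0(D,L^j)$. By Lemma \ref{lem-cone} and \eqref{eq-onto}, we only need to show that elements of $H^0(P,\Omega^1_P\otimes L^j)$ come from $\Omega^1_S$. This space is zero for $j=1$. For $j\ge2$ it is spanned by the forms
\[
h\,ww'(x_l\,dy_l-y_l\,dx_l),
\]
where $h\in S_{j-2}$ and $w,w'$ are monomials of degree one in each pair of variables other than $(x_l,y_l)$. Now
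\[
ww'(x_l\,dy_l-y_l\,dx_l)=(wx_l)\,d(w'y_l)-(wy_l)\,d(w'x_l),
\]
and the four monomials on the right lie in $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zero}]
Let $r$ be the transcendence degree, so that $\Omega^j_{F/\bbQ}\ne0$ exactly for $0\le j\le r$. By Proposition \ref{prop-segre} and \eqref{eq-kunneth}, for $i\le1$,
\[
NK_i(R_m\otimes F)\ne0\iff 1-m\le i\le 2-m+r.
\]
Take $m=r+3-n\ge2$. The upper end of this range is then $n-1$, and Lemma \ref{lem-vorst} applies.
\end{proof}

\begin{example}
For $m=2$ put $(a,b,c,d)=(x_1x_2,\,x_1y_2,\,y_1x_2,\,y_1y_2)$. Then $f=ad(a-b-c+d)$, and $R_2$ is the ring displayed in the introduction. It satisfies $NK_1(R_2)=0$ and $NK_0(R_2)\ne0$.
\end{example}

Combining Theorem \ref{thm-zero} with the positive result of \cite{CHWW10} gives the following.

\begin{corollary}\label{cor-iff}
Let $F$ be a field of characteristic zero and let $n\le1$. Bass' question in degree $n$ has a positive answer for all $F$-algebras of finite type if and only if $F$ has infinite transcendence degree over $\bbQ$. \hfill\qedsymbol
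\end{corollary}

\subsection{Isolated Singularities}

To obtain normal examples we replace the three points on each factor by three orbifold points. We use that for a finite group $H$ acting on a complex affine variety $X$,
\begin{equation}\label{eq-quotient}
H^q(X/H,\uOmega^i_{X/H})=H^q(X,\uOmega^i_X)^H,
\end{equation}
see \cite[Theorem 1.1]{Kim25}.

\begin{theorem}\label{thm-isolated}
Let $F$ be a field of finite transcendence degree over $\bbQ$ and let $n\le 0$. Then some normal graded domain of finite type over $F$, with an isolated singularity, is a counterexample in degree $n$.
\end{theorem}

\begin{proof}
Let $r$ be the transcendence degree and $m=r+2-n$. Choose pairwise coprime integers $e_1,\dots,e_m\ge4$. Let $C_l$ be the Fermat curve of degree $e_l$ over $\bbQ$, with its action of $H_l=\mu_{e_l}^2$. Put $Y=\prod C_l$ and $H=\prod H_l$, and define
\[
R=\bigoplus_{j\ge0}H^0(Y,\omega_Y^j)^H.
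\]
This is a normal domain of finite type after any field extension. The stabilizer of a geometric point of $Y$ is a product of cyclic groups of coprime orders, each acting faithfully on the fiber of $\omega_Y$. So the stabilizer acts faithfully on that fiber. Thus $H$ acts freely on the punctured cone, and $\Spec R$ is smooth away from the vertex.

The quotient $C_l\to C_l/H_l=\bbP^1$ has three branch points. Hence
\[
H^0(C_l,\omega_{C_l})^{H_l}=H^0(\bbP^1,\OO(-2))=0,\qquad
H^0(C_l,\omega_{C_l}^2)^{H_l}=H^0(\bbP^1,\OO(-1))=0.
\]
Moreover $H^1(C_l,\omega_{C_l})$ is the trivial representation, and $H^1(C_l,\omega_{C_l}^j)=0$ for $j\ge2$.

The bundle $\Omega^i_Y\otimes\omega_Y^j$ is a sum of external products with $i$ factors $\omega_{C_l}^{j+1}$ and $m-i$ factors $\omega_{C_l}^j$. So the only nonzero group $H^q(Y,\Omega^i_Y\otimes\omega_Y^j)^H$ with $q,j\ge1$ is $H^m(Y,\omega_Y)$. Since $R$ is normal, $H^0_{\rm cdh}(R,\OO)=R$. By Lemma \ref{lem-cone}, \eqref{eq-quotient} and Theorem \ref{thm-chww}, for $i\le0$,
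\[
NK_i(R\otimes F)\ne0\iff -m\le i\le 1-m+r=n-1.
\]
We conclude by Lemma \ref{lem-vorst}.
\end{proof}

\section{Topological Hochschild Homology of a Pair}

From now on we work in characteristic $p>0$. If $A$ is a filtered colimit of smooth $\bbF_p$-algebras, for instance a smooth algebra over any field of characteristic $p$, then the theorems of B\"okstedt and Hesselholt \cite[Theorem B]{Hes96} give a natural isomorphism
\begin{equation}\label{eq-hkr}
\THH_*(A)\cong\Omega^*_{A/\bbF_p}[u],\qquad |u|=2.
\end{equation}

\begin{definition}
For a line bundle $L$ on a scheme $Y$, put $\THH(Y;L)=R\Gamma(Y,\THH(\OO_Y)\otimes_{\OO_Y}L)$. For a closed subscheme $B\subseteq Y$, put
\[
\THH(Y,B;L)=\fib\bigl(\THH(Y;L)\to\THH(B;L|_B)\bigr).
\]
\end{definition}

\begin{notation}\label{notation-p}
Let $k$ be a finite field of characteristic $p$ with at least three elements. Let $Y=\bbP^1_k$ with coordinate $z$, and let $B=Y(k)$. The group $G=\PGL_2(k)\times k^*$ acts on $(Y,B,T_Y)$, where the second factor acts on sections of $T_Y$ by scalars. Let $H\subset\PGL_2(k)$ be the subgroup of maps $z\mapsto cz$, and let $g\in\PGL_2(k)$ be the map $z\mapsto1-z$. For a field $F\supseteq k$ write
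\[
M_F=\THH(Y_F,B_F;T_{Y_F/F}),\qquad M=M_k.
\]
\end{notation}

The spectrum $M_F$ has homotopy in arbitrarily high degrees. The point of this section is that a finite complex built from its $G$-action does not.

\begin{theorem}\label{thm-bounded}
There is a finite simplicial pair $(K,K_0)$ of dimension at most $4$, with $\pi_1(K)=G$, having the following property. For every field $F\supseteq k$ with $r=\dim_F\Omega^1_{F/\bbF_p}$ finite,
\[
\pi_i\,C^*(K,K_0;M_F)\ne0\iff-5\le i\le r-4.
\]
\end{theorem}

We first work out enough of the action of $G$ on $\pi_*M$. Set
\[
Q=\coker\Bigl(H^0(Y,T_Y)\to\bigoplus_{x\in B}T_xY\Bigr).
\]
The map is injective, since $B$ has at least three points.

\begin{lemma}\label{lem-homotopy}
As a representation of $H$, the space $Q$ is the sum of the nontrivial characters $H\to k^*$, each occurring once. There is a unique $H$-invariant element $a\in\pi_1M$ lifting $\mathrm{id}\in H^0(Y,\Omega^1_Y\otimes T_Y)$, and
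\[
\pi_*M=(Q\oplus ka)\otimes_kk[u],
\]
with $Q$ in degree $-1$.
\end{lemma}

\begin{proof}
The vector fields $\partial_z$ and $z^2\partial_z$ map to a basis of $T_0Y\oplus T_\infty Y$. Trivializing $T_Y$ over $k^*$ by $z\partial_z$ therefore identifies $Q$ with the functions on $k^*$ modulo constants. This gives the first claim.

The bundles $T_Y$ and $\Omega^1_Y\otimes T_Y$ have no $H^1$. By \eqref{eq-hkr},
\[
\THH_*(Y;T_Y)=\bigl(H^0(T_Y)\oplus k\cdot\mathrm{id}\bigr)[u],\qquad
\THH_*(B;T_Y|_B)=\bigoplus_{x\in B}T_xY[u].
\]
So there is an exact sequence $0\to Q[u]\to\pi_*M\to(k\cdot\mathrm{id})[u]\to0$. The order of $H$ is prime to $p$ and $Q^H=0$, so $\mathrm{id}$ has a unique invariant lift.
\end{proof}

The next lemma is the source of $u$-torsion. It rests on the relation between liftings modulo $p^2$ and splittings of the cotangent complex, as in \cite{Ill71, DI87}.

\begin{lemma}\label{lem-nonlift}
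We have $ga=a+uv$ for a nonzero element $v\in Q$.
\end{lemma}

\begin{proof}
Since $g$ fixes $\mathrm{id}$, we only have to prove $ga\ne a$. Let $W$ be the ring of Witt vectors of $k$. For a $k$-algebra $A$ there are natural $A$-linear maps $\THH(A)\to\HH(A/W)\to\bbL_{A/W}[1]$, whose composite induces the usual identification with $\Omega^1_A$ on $\pi_1$. They give a $G$-equivariant map from $\pi_1M$ to
\[
V=\pi_0\fib\bigl(R\Gamma(Y,\bbL_{Y/W}\otimes T_Y)\to R\Gamma(B,\bbL_{B/W}\otimes T_Y)\bigr).
\]

We compute $V$ from the regular embeddings of $Y$ and $B$ in $\widetilde Y=\bbP^1_W$. Let $J_x$ be the ideal of $x\in B$ in $\widetilde Y$. Then
\[
\bbL_{Y/W}=[(p)/(p^2)\xrightarrow{0}\Omega^1_Y],\qquad
\bbL_{x/W}=[J_x/J_x^2\xrightarrow{d}\Omega^1_Y|_x].
\]
So $V$ consists of tuples $(\alpha,(h_x)_{x\in B})$, with $\alpha\in H^0(\Omega^1_Y\otimes T_Y)$, $h_x\in J_x/J_x^2\otimes T_xY$ and $dh_x=\alpha(x)$, modulo the image of $p\otimes H^0(T_Y)$. In particular there is an exact sequence
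\[
0\to Q\to V\to k\cdot\mathrm{id}\to0,
\]
and the image of $a$ is the unique $H$-invariant lift of $\mathrm{id}$ to $V$.

Let $\widetilde B=(\tilde x)_{x\in B}$ be a choice of lifts of the points of $B$ to $\widetilde Y(W)$. It determines a lift $a(\widetilde B)\in V$ of $\mathrm{id}$, by $h_x=(z-\tilde x)\otimes\partial_z$, with $1/z$ in place of $z$ at infinity. The element $h_x$ does not depend on the coordinate used. Hence
\[
\gamma\,a(\widetilde B)=a(\tilde\gamma\widetilde B)
\]
whenever $\tilde\gamma\in\PGL_2(W)$ lifts $\gamma\in\PGL_2(k)$. Replacing each $\tilde x$ by $\tilde x+pv_x$ changes $a(\widetilde B)$ by the class of $(-v_x\partial_z)_x$ in $Q$.

Take $\widetilde B$ to consist of $\infty$ and the Teichm\"uller lifts $[x]$. It is preserved by $z\mapsto[c]z$, so $a(\widetilde B)$ is the image of $a$. Let $\tilde g(z)=1-z$. The lift of $x\in k$ in $\tilde g\widetilde B$ is $1-[1-x]$, and $\tilde g\widetilde B$ agrees with $\widetilde B$ at $0,1,\infty$.

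Suppose that $ga=a$. Then the difference of the two liftings modulo $p^2$ is the restriction of a global vector field. This field vanishes at three points, so it is zero. Therefore
\[
[x]+[1-x]=1\quad\text{in }W/p^2,\text{ for all }x\in k.
\]
By multiplicativity, $[x]+[y]=[x+y]$ whenever $x+y\ne0$. Given $x\ne0$, choose $y\ne0,x$. Then $[y-x]+[x]=[y]$ and $[y]+[-x]=[y-x]$, so $[x]+[-x]=0$ as well. Thus the Teichm\"uller map is additive and $p=0$ in $W/p^2$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
Choose a character $\chi$ of $H$ for which the $\chi$-component $b$ of $v$ is nonzero. Then $\chi\ne1$. Put $H'=\{(h,\chi(h)^{-1}):h\in H\}\subset G$ and $\Pi=\pi_*M$. By Lemma \ref{lem-homotopy},
\[
\Pi^H=k[u]\,a,\qquad\Pi^{H'}=k[u]\,b.
\]
Let $t$ and $t'$ generate $H$ and $H'$, and define
\[
\phi=\Bigl(\sum_{h'\in H'}h'\Bigr)\,g\,\Bigl(\sum_{h\in H}h\Bigr)\in\bbZ G.
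\]
Both groups have order $-1$ modulo $p$, so Lemma \ref{lem-nonlift} gives $\phi(a)=ub$. Since $\phi(t-1)=0=(t'-1)\phi$, Lemma \ref{lem-cells} provides a pair $(K,K_0)$ whose cochain complex with coefficients in $\Pi$ is
\[
\Pi\xrightarrow{\ w\mapsto((t-1)w,\ \phi w)\ }\Pi\oplus\Pi\xrightarrow{\ (w_1,w_2)\mapsto\phi w_1+(t'-1)w_2\ }\Pi
\]
in degrees $2,3,4$.

On the sum of the nontrivial $H$-eigenspaces, $t-1$ is invertible and $\phi$ is zero. On the sum of the nontrivial $H'$-eigenspaces, $t'-1$ is invertible. The image of $\phi$ lies in $\Pi^{H'}$. After removing two acyclic summands, we are left with two copies of $\phi:\Pi^H\to\Pi^{H'}$, one in degrees $2,3$ and one in degrees $3,4$. This map is injective with cokernel $kb$. So $H^s(K,K_0;\pi_iM)$ is $k$ for $s\in\{3,4\}$ and $i=-1$, and is zero otherwise.

We have $M_F=M\otimes_{\THH(k)}\THH(F)$, and hence $\pi_*M_F=\Pi\otimes_k\Omega^*_{F/\bbF_p}$ by \eqref{eq-hkr}. Thus the spectral sequence
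\[
E_2^{s,i}=H^s(K,K_0;\pi_iM_F)\Longrightarrow\pi_{i-s}\,C^*(K,K_0;M_F)
\]
has nonzero terms exactly for $s\in\{3,4\}$ and $-1\le i\le r-1$. It occupies two adjacent columns, so it degenerates.
\end{proof}

\section{Realization Theorem and Applications}

\begin{theorem}\label{thm-realization}
Let $F$ be a field of characteristic $p>0$. Let $Y=\bbP^1_F$, let $B\subset Y(F)$ be finite, and let $L_0$ be an ample line bundle on $Y$. Suppose that a finite group $G$ acts on $(Y,B,L_0)$ over $F$. Let $(K,K_0)$ be a finite simplicial pair of dimension at most $4$ with $\pi_1(K)=G$, and put
\[
\mathcal N=C^*\bigl(K,K_0;\THH(Y,B;L_0)\bigr).
\]
Then for each $m\ge1$ there is a reduced $F$-algebra $R$ of finite type such that
\[
NK_n(R)\cong\bigoplus_{j\ge1}\bigl(\pi_{n+m}\mathcal N\oplus\pi_{n+m-1}\mathcal N\bigr)
\]
for all $n\le-10$.
\end{theorem}

It is essential that the range of $n$ does not depend on $m$. The proof is given in Appendix \ref{app}.

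\begin{theorem}\label{thm-p}
Let $F$ be a field of characteristic $p>0$ with $[F:F^p]<\infty$ and let $n\le -10$. Then some reduced $F$-algebra of finite type is a counterexample in degree $n$.
\end{theorem}

\begin{proof}
We may replace $F$ by a finite extension, and so assume that it contains a field $k$ as in Notation \ref{notation-p}. The dimension $r$ of $\Omega^1_{F/\bbF_p}$ is finite, since $[F:F^p]=p^r$. Apply Theorem \ref{thm-realization} to $(Y_F,B_F,T_{Y_F/F})$ and the pair of Theorem \ref{thm-bounded}, with $m=r-2-n$. For $i\le-10$ we obtain
\[
NK_i(R)\ne0\iff-5\le i+m\le r-3.
\]
So $NK_n(R)=0$ and $NK_{n-1}(R)\ne0$, and Lemma \ref{lem-vorst} applies.
\end{proof}

\begin{corollary}\label{cor-assoc}
Let $F$ be a field with $\dim_F\Omega^1_{F/\bbZ}<\infty$. For every $n\in\bbZ$, some associative $F$-algebra is a counterexample in degree $n$.
\end{corollary}

\begin{proof}
Theorems \ref{thm-zero} and \ref{thm-p} cover $n\le-10$. Let $\Sigma R=\Sigma\bbZ\otimes R$ be the suspension ring, which satisfies $K_{n+1}(\Sigma R)\cong K_n(R)$ naturally \cite{Wei13}. As $\Sigma(R[t])=(\Sigma R)[t]$, suspension raises the degree of a counterexample by one.
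\end{proof}

\appendix
\section{Proof of the Realization Theorem}\label{app}

We glue cones along the simplices of $K$, in such a way that only the part of weight one contributes in low degrees. Besides \eqref{eq-hkr}, we use the following results.

\begin{enumerate}
\item[(a)] The functor $K^{\inf}=\fib(K\to\TC)$ satisfies cdh descent \cite{DGM13, LT19}. Hence so does $\cF=NK^{\inf}$. In particular $\cF(X,X')$ is unchanged by a proper map that is an isomorphism over $X\setminus X'$, and $\cF$ satisfies Mayer--Vietoris for closed covers. On regular schemes $\cF=N\TC[-1]$.

\item[(b)] As cyclotomic spectra, $N\THH(X)=\THH(X)\otimes\Theta$, where the underlying $\bbT$-spectrum of $\Theta$ is $\bigoplus_{j\ge1}\Sigma^\infty_+\bbT/C_j$ \cite{HM97}.

\item[(c)] If a $p$-complete cyclotomic spectrum is $c$-connective, then its $\TC$ is $(c-1)$-connective \cite[Lemma 2.5]{CMM21}.

\item[(d)] For a graded ring $A=\bigoplus_{j\ge0}A_j$, the cyclic bar construction splits $\THH(A)$ as a $\bbT$-spectrum into parts $\THH(A)_j$ of weight $j$. There are natural identifications
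\[
\THH(A)_0=\THH(A_0),\qquad\THH(A)_1=\bbT_+\otimes\bigl(\THH(A_0)\otimes_{A_0}A_1\bigr),
\]
where $\bbT$ acts on the factor $\bbT_+$, cf. \cite{DGM13}.
\end{enumerate}

\begin{notation}
Keep the hypotheses of Theorem \ref{thm-realization}. Let
\[
P=Y\times(\bbP^1)^m,\qquad L=L_0\boxtimes\OO(1,\dots,1),\qquad D=D_0+\dots+D_m.
\]
Here $D_0$ is the preimage of $B$, and for $l\ge1$ the divisor $D_l$ is the preimage of $\{0,1,\infty\}$ in the $l$-th copy of $\bbP^1$. The group $G$ acts on $(P,D,L)$ through the first factor. For $S\subseteq\{0,\dots,m\}$, the intersection $D_S=\bigcap_{l\in S}D_l$ is smooth.

Let $E$ be the total space of $L^{-1}\oplus\bigoplus_vL^{-2}$ over $P$, where $v$ runs over the vertices of $\widetilde K$. Write its points as $(x,(y_v))$, and identify $P$ with the zero section. The group $G$ acts on $E$ through its action on $L$ and by permuting the vertices. For a simplex $\sigma$ of $\widetilde K$ define
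\[
E_\sigma=\Bigl\{y_v=0\text{ for }v\notin\sigma,\quad\sum_{v\in\sigma}y_v=x^2\Bigr\}\subset E,
\qquad\partial E_\sigma=E_\sigma|_D\cup P.
\]
Eliminating one of the $y_v$ shows that
\[
E_\sigma\cong\Spec_P\Sym\bigl(L\oplus(L^2)^{\oplus\dim\sigma}\bigr),
\]
which is smooth over $P$. We give $L$ weight one and $L^2$ weight two.

Since $L$ is ample, $E\to\Spec\Gamma(E,\OO_E)$ is proper, contracts $P$ to a point, and is an isomorphism elsewhere. Let $\rho$ be its composite with the quotient by $G$. For a subcomplex $J\subseteq K$, let $E_J$ be the union of $P$ and all $E_\sigma$ with $\sigma$ lying over $J$. Define reduced affine schemes
\[
X_J=\rho(E_J),\qquad\partial X_J=\rho(E_J|_D\cup P),\qquad X=X_K,\qquad X'=X_{K_0}\cup\partial X_K.
\]
\end{notation}

Choose a lift to $\widetilde K$ of each simplex of $K$, and denote it by the same letter. If $\tau$ is a face of $\sigma$ in $K$, a unique element of $G$ carries the lift of $\tau$ into the lift of $\sigma$. This makes $\sigma\mapsto E_\sigma$ a functor from the face poset of $K$ to schemes over $X$.

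\begin{lemma}\label{lem-descent}
Pullback gives an equivalence
\[
\cF(X,X')\simeq\fib\Bigl(\lim_{\sigma\in K}\cF(E_\sigma,\partial E_\sigma)\to\lim_{\sigma\in K_0}\cF(E_\sigma,\partial E_\sigma)\Bigr).
\]
\end{lemma}

\begin{proof}
The sets $E_J$ and $E_J|_D\cup P$ are $G$-stable and contain $P$. So they are unions of fibers of $\rho$, and $\rho$ preserves their intersections. As sets, $E_{J_1}\cap E_{J_2}=E_{J_1\cap J_2}$, because a point of $E_\sigma$ with all $y_v=0$ lies in $P$. In particular $X_{K_0}\cap\partial X_K=\partial X_{K_0}$. By (a), it suffices to prove that
\[
\cF(X_J,\partial X_J)\to\lim_{\sigma\in J}\cF(E_\sigma,\partial E_\sigma)
\]
is an equivalence for every $J$.

Both sides satisfy Mayer--Vietoris in $J$ and vanish for empty $J$. We may therefore assume that $J$ is a closed simplex $\sigma$. The translates of its lift are pairwise disjoint, hence so are the translates of $E_\sigma\setminus P$. It follows that the proper map $E_\sigma\to X_J$ is an isomorphism away from the point $\rho(P)$. Now apply (a).
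\end{proof}

Write $M_0=\THH(Y,B;L_0)$. With its $G$-action, the spectrum $Z=M_0[-m]\otimes\Theta$ defines a local system on $K$, and thus a functor on the face poset.

\begin{lemma}\label{lem-weight}
There are maps $\cF(E_\sigma,\partial E_\sigma)\to Z$, natural in $\sigma\in K$, whose fibers are $(-3)$-connective.
\end{lemma}

\begin{proof}
Consider the cube of intersections of the closed subschemes $E_\sigma|_{D_0},\dots,E_\sigma|_{D_m},P$ of $E_\sigma$. Its vertices are the smooth schemes $E_\sigma|_{D_S}$ and $D_S$. Let $\mathcal T$ be the total fiber of $\THH$ on this cube. It is a cyclotomic spectrum, and by (a) and (b),
\begin{equation}\label{eq-tc}
\cF(E_\sigma,\partial E_\sigma)=\TC(\mathcal T\otimes\Theta)[-1].
\end{equation}
Passing to the fiber of restriction to the zero section removes exactly the part of weight zero. So $\mathcal T=\bigoplus_{j\ge1}\mathcal T_j$ as a $\bbT$-spectrum, where $\mathcal T_j$ is the total fiber of $S\mapsto\THH(E_\sigma|_{D_S})_j$.

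First let $j\ge2$. By \eqref{eq-hkr}, the homotopy sheaves of $\THH(E_\sigma|_{D_S})_j$ on $D_S$ lie in nonnegative degrees. Each has a finite filtration, compatible with restriction in $S$, whose graded pieces are direct sums of sheaves $\Omega^i_{D_S/F}\otimes L^j$. The total fiber over $S$ of the latter sheaves is $\Omega^i_{P/F}(\log D)(-D)\otimes L^j$. This is a sum of line bundles of degree $j-3$ or $j-2$ on each of the last $m$ factors. These degrees are at least $-1$. So only the factor $Y$ can contribute higher cohomology, and there is none above degree one. Hence $\mathcal T_j$ is $(-1)$-connective.

Next let $j=1$. The bundle $\Omega^1_{\bbP^1/F}(1)$ is acyclic, and $H^0(\OO(1))\to F^{\{0,1,\infty\}}$ is injective with one-dimensional cokernel. So
\[
\THH(\bbP^1_F,\{0,1,\infty\};\OO(1))\simeq\THH(F)[-1]
\]
as a $\THH(F)$-module. By (d) and the K\"unneth formula over $\THH(F)$, we get
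\[
\mathcal T_1\simeq\bbT_+\otimes M_0[-m].
\]
This depends only on the parts of weight at most one of the algebra of $E_\sigma$, which are $\OO_P$ and $L$. It is therefore compatible with face maps and with $G$.

The $\bbT$-spectrum $\mathcal T_1$ is induced, so its Tate constructions vanish. In the description of cyclotomic spectra in \cite{NS18}, it thus has a unique cyclotomic structure, and every $\bbT$-equivariant map into it is canonically cyclotomic. This applies to the projection $\mathcal T\to\mathcal T_1$. Likewise $\mathcal T_1\otimes\Theta\simeq\bbT_+\otimes Z$ is induced, so
\[
\TC(\mathcal T_1\otimes\Theta)=(\bbT_+\otimes Z)^{h\bbT}=Z[1].
\]
Together with \eqref{eq-tc}, this defines the required map. The fiber of $\mathcal T\otimes\Theta\to\mathcal T_1\otimes\Theta$ is $(-1)$-connective. It is $p$-complete because its homotopy groups are killed by $p$. The connectivity claim now follows from (c) and \eqref{eq-tc}.
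\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-realization}]
The limit of a local system over a face poset is its spectrum of cochains, and $-\otimes\Theta$ commutes with finite limits. So Lemmas \ref{lem-descent} and \ref{lem-weight} give a map
\[
\cF(X,X')\to C^*(K,K_0;Z)=\mathcal N[-m]\otimes\Theta.
\]
A limit over a complex of dimension at most $4$ lowers connectivity by at most $4$, and taking a fiber lowers it by at most one more. The fiber of this map is therefore $(-8)$-connective.

Since $X$ and $X'$ are affine, $N\TC(X,X')$ is $(-2)$-connective by (c). Hence $\cF(X,X')\to NK(X,X')$ is an isomorphism on $\pi_n$ for $n\le-4$. As a spectrum, $\Theta=\bigoplus_{j\ge1}(\bbS\oplus\bbS[1])$. We conclude that
\[
NK_n(X,X')\cong\bigoplus_{j\ge1}\bigl(\pi_{n+m}\mathcal N\oplus\pi_{n+m-1}\mathcal N\bigr)\qquad\text{for }n\le-10.
\]

It remains to replace the pair by a ring. Write $X=\Spec A$ and $X'=\Spec A/I$. Choose a surjection $A'\to A/I$ from a polynomial ring over $F$ in finitely many variables, and set $R=A\times_{A/I}A'$. The ring $R$ is reduced. It is of finite type by the Artin--Tate lemma, since $A\times A'$ is finite over it. Moreover $I$ is an ideal of $R$ with $R/I=A'$. As $NK(A')=0$, we have $NK_n(R)=NK_n(R,I)$. Excision in nonpositive degrees \cite[XII.8.3]{Bas68} identifies this group with $NK_n(A,I)=NK_n(X,X')$.
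\end{proof}

\end{document}
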